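\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{propn}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{eg}[defn]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
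\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ol}{\overline}
\newcommand{\ten}{\otimes}
\newcommand{\git}{/\!\!/}
\newcommand{\env}{\mathbin{\text{\rotatebox[origin=c]{70}{$\approx$}}}}
\newcommand{\rms}{\mathrm{s}}
\newcommand{\rmss}{\mathrm{ss}}
\newcommand{\nss}{\mathrm{nss}}
\newcommand{\ssfg}{\mathrm{ss,fg}}
\newcommand{\Lim}{\lim\nolimits}

\title{Reductive envelopes and the Hilbert--Mumford criterion\\ for arbitrary linear algebraic group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a linear algebraic group $H$ act on an irreducible quasi-projective variety $X$ in characteristic zero, with an ample linearisation. B\'erczi, Doran, Hawes and Kirwan showed that a reductive envelope detects an open part of the stable locus $X^{\rms}$, and all of it under hypotheses that cannot always be met. We show that an ample reductive envelope detecting all of $X^{\rms}$ always exists. Passing to a limit over envelopes, we then obtain intrinsic necessary and sufficient criteria of Hilbert--Mumford type for stability and for naive semistability, and we describe the points of the projective spectrum of the ring of invariants as S-equivalence classes. No grading, condition on stabilisers or finite generation is assumed. The place of one-parameter subgroups is taken by tensor filtrations of the representations of $H$ which need not be exact. Stability is detected by real filtrations, and naive semistability by filtrations indexed by totally ordered groups. Already for linear actions on projective spaces, the first statement fails for rational filtrations and the second fails for ordered groups of any bounded rank.
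\end{abstract}

\tableofcontents

\section{Introduction}

Let $H$ be a linear algebraic group acting on an irreducible quasi-projective variety $X$ over an algebraically closed field $\kk$ of characteristic zero, and let $L\to X$ be an ample linearisation with section ring $S$. The invariants define a rational map $q:X\dashrightarrow\proj(S^H)$. To use $q$ as a quotient one wants to know where some invariant is non-zero, where $q$ is a geometric quotient, and what the points of its target represent. When $H$ is reductive and $X$ is projective, Mumford's geometric invariant theory (GIT) \cite{MFK} answers these questions by taking limits along one-parameter subgroups. The Hilbert--Mumford criterion describes the semistable and stable loci, and the points of $\proj(S^H)$ are the S-equivalence classes of semistable points.

A theory for non-reductive groups was set up by Doran and Kirwan \cite{DK} in the unipotent case, and by B\'erczi, Doran, Hawes and Kirwan \cite{BDHK} in general. They define stable, finitely generated semistable and naively semistable loci $X^{\rms}\subseteq X^{\ssfg}\subseteq X^{\nss}$. They study these through a \emph{reductive envelope}, which is a suitable projective completion $\ol Y$ of $Y=G\times^{H_u}X$, for a reductive group $G$ containing the unipotent radical $H_u$. Let $X^{\ol\rms}$ and $X^{\ol\rmss}$ be the intersections of $X$ with Mumford's stable and semistable loci in $\ol Y$. Their main theorem \cite[Theorem 4.1.14]{BDHK} gives
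\begin{equation}\label{eq:chain}
X^{\ol\rms}\subseteq X^{\rms}\subseteq X^{\ssfg}\subseteq X^{\nss}=X^{\ol\rmss},
\end{equation}
and shows that the GIT quotient of an ample envelope is a projective completion of some inner enveloping quotient of $X$. They prove that the first inclusion is an equality for envelopes that are normal and \emph{strong}. Such envelopes can exist only if $X^{\ssfg}=X^{\nss}$, and their explicit construction assumes that $H_u$ is a Grosshans subgroup of $G$ \cite[\S4.2]{BDHK}.

Hilbert--Mumford criteria are known for several classes of non-reductive actions. Brion described null cones for a maximal unipotent subgroup of a reductive group acting on $X$, and Panyushev did so for its derived group; see \cite{Pan} for both. Most later work concerns groups whose unipotent radical is graded by a one-parameter group. It begins with \cite{BDHK2,BDHK3}, and the most general results that we know of are due to Modin \cite{Mod}, to Hamilton, Hoskins and Jackson \cite{HHJ} and to Cooper and Modin \cite{CM}. Under a grading hypothesis and a condition on unipotent stabilisers, this theory gives finitely generated invariants, good quotients and a criterion using one-parameter subgroups of $H$. No criterion of that form can hold in general, since a unipotent group has no one-parameter subgroups.

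The purpose of this article is to answer the three questions above for all $H$, $X$ and $L$. We first show that, for every choice of $G$, the first inclusion in \eqref{eq:chain} is an equality for all sufficiently large ample envelopes, and that the inner enveloping quotient can be prescribed (Theorem \ref{thm:envelope}). Our main result then removes the envelope altogether. By a \emph{filtration} we mean a filtration of every finite-dimensional $H$-module, indexed by a totally ordered abelian group, which is compatible with $H$-linear maps and tensor products. We do not require it to be compatible with exact sequences. A one-parameter subgroup defines a filtration, and the simplest non-exact example is the monodromy filtration for $H=\GG_a$. One can take the limit along a filtration of a lift $\hat x$ of $x\in X$ to the affine cone. When it exists, the limit is a \emph{generalised point}, in which the forgetful functor on $H$-modules is replaced by another tensor functor. Theorem \ref{thm:main} says that
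\begin{enumerate}
\item $x\in X^{\rms}$ if and only if $\hat x$ has no limit along a non-trivial real filtration;
\item $x\in X^{\nss}$ if and only if no filtration contracts $\hat x$ to zero; and
\item the $\kk$-points of $\proj(S^H)$ are the S-equivalence classes of semistable generalised points.
\end{enumerate}
One would like to use only filtrations indexed by $\ZZ$, as in the reductive case. Theorem \ref{thm:sharp} shows that this is impossible: irrational weights are needed in the first statement, and ordered groups of arbitrarily large rank in the second.

Section \ref{sec:background} recalls what we need from \cite{BDHK}, and Section \ref{sec:envelopes} constructs the envelopes. Section \ref{sec:products} extends the affine Hilbert--Mumford theorem to infinite products of general linear groups acting on algebras that need not be finitely generated. In Section \ref{sec:main} we apply this to an envelope built from all representations of $H$ at once. Section \ref{sec:examples} contains a worked example and the two counterexamples.

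Several of the tools come from elsewhere. Exact tensor filtrations were studied by Saavedra Rivano \cite{Saa}. Non-exact tensor functors on $\Rep(H)$, and the mapping of $H$ into a pro-reductive group, are central to the work of Andr\'e and Kahn \cite{AK} and O'Sullivan \cite{OS} on the Jacobson--Morozov theorem. An affine scheme of framed tensor functors also appears in \cite{Ton}. The counterexamples rest on results of Nagata \cite{Nag,Nag2} and Mukai \cite{Muk}.

\subsection{Notation and Conventions}

The data $\kk$, $H$, $X$ and $L$ are as above throughout, and $S=\bigoplus_{n\geq0}S_n$ with $S_n=H^0(X,L^{\ten n})$. We write $H_r=H/H_u$, and $H_x$ for the stabiliser of $x$. Points are $\kk$-points, and a point of a $\kk$-algebra $B$ is a homomorphism $B\to\kk$. The non-vanishing locus of a section $f$ is $X_f$, and $S_{(f)}$ is the degree zero part of $S_f$. The space $\PP(V)$ parametrises lines in $V$. The category of finite-dimensional rational $H$-modules is $\Rep(H)$, and $\kk_\chi$ is the module given by a character $\chi$. The letter $\Gamma$ always denotes a totally ordered abelian group.

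\section{Background: Stability and Reductive Envelopes}\label{sec:background}

In this section we collect the definitions and results from \cite{BDHK} that are used later.

\begin{defn}\label{def:loci}
Let $f$ range over the homogeneous elements of $S^H$ of positive degree.
\begin{enumerate}
\item The \emph{naively semistable locus} $X^{\nss}$ is the union of all the $X_f$.
\item The locus $X^{\ssfg}$ is the union of those $X_f$ for which $(S^H)_{(f)}$ is finitely generated. The union of the corresponding subsets $\spec((S^H)_{(f)})$ of $\proj(S^H)$ is the \emph{enveloping quotient} $X\env H$. An \emph{inner enveloping quotient} is a quasi-compact open subscheme of $X\env H$ containing $q(X^{\ssfg})$.
\item We write $f\in I^{\rms}$ if $X_f$ is affine, its $H$-orbits are closed with finite stabilisers, and $X_f\to\spec((S^{H_u})_{(f)})$ is a principal $H_u$-bundle. The \emph{stable locus} $X^{\rms}$ is the union of the $X_f$ with $f\in I^{\rms}$.
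\end{enumerate}
\end{defn}

The map $q$ restricts to a geometric quotient of $X^{\rms}$.

Suppose that $H$ is a closed subgroup of a reductive group $K$ with $K/H$ quasi-affine. Then $L$ extends to a $K$-linearisation over the variety $K\times^HX$, which we again call $L$. It is ample, because it is relatively ample over $K/H$ by descent and the base is quasi-affine. Its section ring is $(\OO(K)\ten S)^H$, whose $K$-invariants we identify with $S^H$.

For example, let $H\to G$ be a homomorphism to a reductive group which is \emph{$H_u$-faithful}, that is, injective on $H_u$. Then $H$ embeds in $K=G\times H_r$, the variety $K/H\cong G/H_u$ is quasi-affine, and
\[
Y:=G\times^{H_u}X\cong K\times^HX
\]
contains $X$ as a closed subvariety.

\begin{lem}[{\cite[Proposition 3.3.8 and Remark 3.3.9]{BDHK}}]\label{lem:Is}
An invariant $f$ lies in $I^{\rms}$ if and only if $Y_f=G\times^{H_u}X_f$ is affine and all stabilisers for the action of $H$ on $X_f$ are finite.
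\end{lem}

The orbits in $X_f$ are then automatically closed, as they all have the same dimension.

By a \emph{polarised completion} of $Y$ we mean a projective $K$-variety $\ol Y$ containing $Y$ as a dense invariant open subset, with an ample $K$-linearisation $L'$ restricting to a positive power of $L$. It is an \emph{ample reductive envelope} if the $H_u$-invariant elements of some fully separating enveloping system, viewed as $G$-invariant sections over $Y$, extend to sections of a power of $L'$. A fully separating enveloping system is a finite-dimensional subspace of some $S_n$ satisfying the conditions of \cite[Definition 4.1.1]{BDHK}. We need only the fact that $S_n$ contains one for all sufficiently divisible $n$ \cite[Lemma 4.1.2]{BDHK}. We write $\pi:\ol Y{}^{\rmss}\to\ol Y\git K$ for the GIT quotient.

\begin{thm}[{\cite[Theorem 4.1.14]{BDHK}}]\label{thm:BDHK}
For every ample reductive envelope the relations \eqref{eq:chain} hold, and some inner enveloping quotient is an open subvariety of $\ol Y\git K$.
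\end{thm}

\section{Reductive Envelopes that Compute the Stable Locus}\label{sec:envelopes}

In this section we show that strong envelopes are not needed to compute $X^{\rms}$. It is enough that finitely many sections over $Y$ extend to the completion, provided that non-invariant sections are included. The device is the one used in \cite[Amplification 1.8]{MFK} to construct equivariant embeddings that preserve stability.

\begin{thm}\label{thm:envelope}
Let $H\to G$ be any $H_u$-faithful homomorphism to a reductive group, and let $\mc V$ be any inner enveloping quotient. Then there is an ample reductive envelope $(\ol Y,L')$ such that
\begin{enumerate}
\item $X^{\ol\rms}=X^{\rms}$, and $G\times^{H_u}X^{\rms}$ is a union of fibres of $\pi$;
\item $\mc V$ is naturally an open subvariety of $\ol Y\git K$; and
\item for $x,x'\in X^{\nss}$ we have $\pi(x)=\pi(x')$ if and only if $q(x)=q(x')$.
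\end{enumerate}
More precisely, there is a finite-dimensional space $W$ of sections over $Y$ such that every polarised completion to which $W$ extends has these properties. If $X$ is projective and the $H$-linearisation extends to $K$, then one can take $\ol Y=\ol{G/H_u}\times X$ and $L'=\OO(N)\boxtimes L$, for a suitable projective completion $\ol{G/H_u}$ and every $N\geq1$.
\end{thm}

\begin{proof}
(\textbf{Step 1:} Choice of $W$.) Let $R$ be the section ring of $L\to Y$. Choose $f_1,\dots,f_a\in I^{\rms}$ such that the $X_{f_i}$ cover $X^{\rms}$. As $L$ is ample, we can add homogeneous elements $f_{a+1},\dots,f_b\in R$ of positive degree so that $Y_{f_1},\dots,Y_{f_b}$ is an affine cover of $Y$. Choose finitely many invariants $g_j$ such that each $(S^H)_{(g_j)}$ is finitely generated and the $\spec((S^H)_{(g_j)})$ have union $\mc V$.

Let $\Delta_n\subseteq X^{\nss}\times X^{\nss}$ be the closed set of pairs $(x,x')$ for which the evaluation map $S^H_n\to L^{\ten n}_x\oplus L^{\ten n}_{x'}$ is not surjective. Taking powers of sections that vanish at just one of the two points shows that $\Delta_{mn}\subseteq\Delta_n$. Moreover $\bigcap_{n>0}\Delta_n$ is the set of pairs with $q(x)=q(x')$. By the noetherian property, for sufficiently divisible $n$ this intersection equals $\Delta_n$, and $\Delta_n$ is already defined by a finite-dimensional subspace of $S_n^H$.

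Replace the $f_i$ and $g_j$ by powers having a common, sufficiently divisible degree $n$. We can then choose a finite-dimensional $K$-submodule $W\subseteq R_n$ containing the $f_i$, the $g_j$, a fully separating enveloping system in $S_n^{H_u}$ and a subspace defining $\Delta_n$. We can also arrange that $W/f_i$ generates $R_{(f_i)}=\OO(Y_{f_i})$ for each $i$, and that $W^K/g_j$ generates $(S^H)_{(g_j)}$ for each $j$.

(\textbf{Step 2:} Completions to which $W$ extends.) Let $(\ol Y,L')$ be such a polarised completion. It is an ample reductive envelope, and restriction identifies its section ring $\ol R$ with a subring of $R$ containing $W$. Hence $\ol R_{(f_i)}=R_{(f_i)}$. Both $\ol Y_{f_i}$ and $Y_{f_i}$ are affine, so they are equal. For $i\leq a$ the stabilisers in $\ol Y_{f_i}$ are therefore finite, so this set consists of stable points, and it is a union of fibres of $\pi$. Together with Theorem \ref{thm:BDHK} this proves 1.

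In the same way $(\ol R{}^K)_{(g_j)}=(S^H)_{(g_j)}$. These equalities are compatible with localisation, so they define an open immersion $\mc V\hookrightarrow\proj(\ol R{}^K)=\ol Y\git K$. This proves 2.

If $q(x)=q(x')$ then $\pi(x)=\pi(x')$, because $\ol R{}^K\subseteq S^H$. Otherwise $(x,x')\notin\Delta_n$, so some element of $W^K$ vanishes at $x$ and not at $x'$. This proves 3.

(\textbf{Step 3:} Existence.) The linear system $W$ defines a morphism $Y\to\PP(W^*)$ which is a closed immersion over each of the open sets $f_i\neq0$. It is thus a locally closed immersion, and we may take the closure of its image.

In the last case of the statement we have $Y\cong(K/H)\times X$ and $R=\OO(K/H)\ten S$. Choose a finite-dimensional $K$-submodule $E\subseteq\OO(K/H)$ such that $W\subseteq E\ten S_n$ and $K/H\to E^*$ is a locally closed immersion. Let $\ol{G/H_u}$ be the closure of $K/H$ in $\PP(E^*\oplus\kk)$. Elements of $E$ extend to sections of every positive power of $\OO(1)$, so $W$ extends to $(\OO(N)\boxtimes L)^{\ten n}$.
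\end{proof}

Thus $X^{\rms}$ can always be found from the classical Hilbert--Mumford criterion on some envelope. The choice of $W$, however, used knowledge of $X^{\rms}$. To avoid this we shall work with all $G$ and all $W$ at once.

\section{Invariant Theory for Products of General Linear Groups}\label{sec:products}

In this section $\cK=\prod_{i\in I}\GL(V_i)$ is a product of general linear groups over an arbitrary index set. We prove a Hilbert--Mumford theorem for $\cK$, and then the existence and uniqueness of a closed orbit over each point of a quotient.

A \emph{$\cK$-module} is a union of finite-dimensional submodules, on each of which $\cK$ acts rationally through a finite subproduct. A \emph{$\cK$-algebra} is a commutative $\kk$-algebra $B$ which is a $\cK$-module, with $\cK$ acting by automorphisms. All $\cK$-modules are semisimple, so taking invariants is exact. For any subproduct $\mc N$ and any ideal $\mf b\subseteq B^{\mc N}$, the Reynolds operator gives
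\begin{equation}\label{eq:reynolds}
(\mf bB)^{\mc N}=\mf b.
\end{equation}

We begin with a compactness lemma, whose second case goes back to Hochschild and Mostow \cite{HM}. A \emph{cylinder} in a product $\prod_{i\in I}P_i$ of non-empty varieties is the preimage of a closed subset of a finite subproduct.

\begin{lem}\label{lem:compact}
Suppose either that all the $P_i$ are complete, or that they are algebraic groups and only cylinders over cosets of closed subgroups are allowed. Then a family of cylinders with the finite intersection property has a common point.
\end{lem}

\begin{proof}
In both cases non-empty finite intersections of allowed cylinders are allowed, as are the fibres of the projection to $P_i$, and the image in $P_i$ of an allowed cylinder is closed. Enlarge the family to a maximal family of allowed cylinders with the finite intersection property; this is closed under finite intersections. The images of its members in $P_i$ form a downward directed family of non-empty closed sets, so they have a common point $p_i$. The fibre over $p_i$ meets every member, and hence is a member. A member that is defined over a finite subset $J\subseteq I$ meets the intersection of these fibres for $i\in J$, so it contains $(p_i)_{i\in I}$.
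\end{proof}

\subsection{Limits along Cocharacters}

A \emph{cocharacter} $\lambda$ of $\cK$ with values in $\Gamma$ is a $\Gamma$-grading of each $V_i$. Choosing homogeneous bases turns it into a homomorphism to $\Gamma$ from the character group of the diagonal torus. It therefore grades every $\cK$-module, compatibly with $\cK$-linear maps and tensor products.

\begin{defn}
Let $z$ be a point of a $\cK$-algebra $B=\bigoplus_{\gamma}B_\gamma$, graded by $\lambda$. We say that $\Lim_\lambda z$ \emph{exists} if $z(B_\gamma)=0$ for all $\gamma>0$. The limit is then the point of $B$ that agrees with $z$ on $B_0$ and vanishes on all other $B_\gamma$.
\end{defn}

For $\Gamma=\ZZ$ this is the usual limit of $\lambda(t)z$ as $t\to0$.

\begin{propn}\label{prop:HM}
Let $z$ be a point of a $\cK$-algebra $B$, and let $\mf a\subseteq B$ be a $\cK$-stable ideal with $z(\mf a^{\cK})=0$. Then there is a cocharacter $\lambda$, with values in some $\Gamma$, such that $\Lim_\lambda z$ exists and vanishes on $\mf a$.
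\end{propn}

\begin{proof}
Fix bases of the $V_i$. Let $\mc B\subseteq\cK$ be the product of the upper triangular subgroups, and let $\Lambda$ be the direct sum of the character groups of the diagonal tori. Call a homomorphism $a:\Lambda\to\Gamma$ \emph{dominant} if it is non-negative on the roots of $\mc B$. For a $\cK$-module $M$, write $M_{a>0}$ and $M_{a\geq0}$ for the corresponding sums of weight spaces. They are $\mc B$-stable when $a$ is dominant.

Let $\mc M$ be the directed set of finite-dimensional submodules of $B$. For $M\in\mc M$ and dominant $a$ put
\[
C(M,a)=\{g\in\cK\mid z\text{ vanishes on }gM_{a>0}\text{ and on }g(M\cap\mf a)_{a\geq0}\}.
\]
This is the preimage of a cylinder in the product of flag varieties $\cK/\mc B$. It decreases as $M$ increases, and it depends on $a$ only through the signs of $a$ on the finitely many weights of $M$. It suffices to find $a$ and $g$ with $g\in C(M,a)$ for all $M$, since we can then take $\lambda$ to be the conjugate of $a$ by $g$.

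Fix $M\in\mc M$ and let $\mf a_M$ be the preimage of $\mf a$ in $\sym M=\OO(M^*)$. The zero set of $\mf a_M$ meets the closure of the orbit of $z|_M\in M^*$. For otherwise the Reynolds operator would give an invariant in $\mf a_M$ with value $1$ at $z|_M$, contrary to $z(\mf a^{\cK})=0$. By the Hilbert--Mumford theorem in the form \cite[Theorem 1.4]{Kem}, some one-parameter subgroup (possibly trivial) of a finite subproduct takes $z|_M$ to a limit in this zero set. Conjugating it to a dominant one, we obtain a dominant $a_M:\Lambda\to\ZZ$ with $C(M,a_M)\neq\emptyset$.

Choose an ultrafilter on $\mc M$ containing all the sets $\{M'\mid M'\supseteq M\}$. Let $\Gamma$ be the corresponding ultrapower of $\ZZ$, and let $a:\Lambda\to\Gamma$ be the dominant homomorphism defined by the family $(a_M)$. Given $M$, the set of $M'\supseteq M$ such that $a_{M'}$ and $a$ have the same signs on the weights of $M$ belongs to the ultrafilter. For any such $M'$,
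\[
C(M,a)=C(M,a_{M'})\supseteq C(M',a_{M'})\neq\emptyset.
\]
As $\mc M$ is directed, the sets $C(M,a)$ have the finite intersection property. Lemma \ref{lem:compact} now provides $g$.
\end{proof}

\subsection{Closed Orbits}

Let $p$ be a point of $B^{\cK}$, and let $\mf a_p$ be the sum of all $\cK$-stable ideals $\mf a\subseteq B$ with $p(\mf a^{\cK})=0$. By exactness of invariants and \eqref{eq:reynolds} we have $\mf a_p^{\cK}=\ker p$. Any strictly larger stable ideal contains an invariant outside $\ker p$, and hence contains $1$. So $\mf a_p$ is maximal among proper stable ideals. The next proposition is closely related to results of Magid \cite{Mag} and O'Sullivan \cite{OS}; we give a direct proof.

\begin{propn}\label{prop:closed}
Let $B$ be a $\cK$-algebra and $p$ a point of $B^{\cK}$.
\begin{enumerate}
\item The point $p$ extends to a point of $B$.
\item Any two points of $B$ that vanish on $\mf a_p$ lie in the same $\cK$-orbit.
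\end{enumerate}
\end{propn}

\begin{proof}
(Proof of 1.) Suppose first that $\cK$ has a single factor. Replacing $B$ by $B/\mf a_p$, we may assume that $B^{\cK}=\kk$ and that $B$ has no non-zero proper stable ideal. Let $A\subseteq B$ be a finitely generated stable subalgebra. Its minimal primes are stable, since $\cK$ is connected, and some product of them is zero. Each non-zero one generates the unit ideal of $B$, so one of them is zero. Hence $B$ is a domain. An invariant element of its fraction field has a non-zero stable ideal of denominators, so lies in $B^{\cK}=\kk$. By Rosenlicht's theorem \cite{Ros}, each $\spec A$ therefore has a dense orbit $O_A$.

If $A\subseteq A'$ then $O_{A'}$ maps onto $O_A$. Choose $A$ so that the stabiliser of a point of $O_A$ has least dimension and, subject to this, fewest components. Then $O_{A'}\to O_A$ is bijective for all $A'\supseteq A$, so any point of $O_A$ extends to $B$.

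In general, for $J\subseteq I$ let $B_J$ be the algebra of invariants of $\prod_{i\notin J}\GL(V_i)$. Then $B_\emptyset=B^{\cK}$ and $B_I=B$, and $J\mapsto B_J$ takes unions of chains to unions. By Zorn's lemma there is a maximal pair consisting of a subset $J$ and an extension of $p$ to $B_J$. If $i\notin J$ then $B_J=(B_{J\cup\{i\}})^{\GL(V_i)}$, and the first case contradicts maximality. So $J=I$.

(Proof of 2.) Let $z_1,z_2$ be the two points. By maximality, $\mf a_p$ is the ideal of all elements vanishing on the orbit of $z_j$, for $j=1,2$. So for each finite-dimensional submodule $M\subseteq B$ the orbits of $z_1|_M$ and $z_2|_M$ in $M^*$ have the same closure, and hence coincide. The sets $\{g\in\cK\mid g(z_1|_M)=z_2|_M\}$ thus form a downward directed family of cylinders over cosets. They have a common point by Lemma \ref{lem:compact}.
\end{proof}

\section{Filtrations: General Theory and Main Theorem}\label{sec:main}

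We now return to the action of $H$ on $X$. We first define filtrations and limits in terms of $H$ and $L\to X$ alone. We then translate these notions into the language of Section \ref{sec:products}, treat stability, and prove the main theorem.

\subsection{Filtrations and Generalised Points}

For $V\in\Rep(H)$, the elements of
\[
\Cov(V):=(V\ten S)^H=\bigoplus_{n\geq0}(V\ten S_n)^H
\]
are called \emph{covariants}. They are functorial in $V$, and there are products $\Cov(V)\ten\Cov(V')\to\Cov(V\ten V')$. We have $\Cov(\kk)=S^H$ and $V^H\subseteq\Cov(V)$. A \emph{lift} of $x\in X$ is a non-zero vector $\hat x\in L_x^*$. Each $s\in\Cov(V)$ has a value $s(\hat x)\in V$.

By a \emph{tensor functor} we mean a $\kk$-linear strong symmetric monoidal functor $\omega$ from $\Rep(H)$ to finite-dimensional vector spaces. It need not be exact or faithful.

\begin{defn}
A \emph{generalised point} $y$ consists of a tensor functor $\omega$ and linear maps
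\[
\Cov(V)\to\omega(V),\qquad s\mapsto s(y),
\]
which are natural in $V$, respect products and send $1\in\Cov(\kk)$ to $1\in\omega(\kk)=\kk$. An \emph{isomorphism} of generalised points is an isomorphism of tensor functors respecting these maps. For $t\in\kk^\times$ we define $ty$ by $s(ty)=t^ns(y)$ for $s$ of degree $n$. We call $y$ \emph{semistable} if $f(y)\neq0$ for some invariant $f$ of positive degree.
\end{defn}

A lift $\hat x$ is a generalised point whose functor is the forgetful one. Any generalised point gives a point $f\mapsto f(y)$ of $S^H$. The $\kk$-points of $\proj(S^H)$ are the points of $S^H$ that do not vanish on all elements of positive degree, taken modulo scaling. So $q$ extends to all semistable generalised points.

A \emph{$\Gamma$-filtration} of a finite-dimensional vector space $E$ is a function $\ord:E\to\Gamma\cup\{\infty\}$ of the form
\[
\ord\Bigl(\sum c_ie_i\Bigr)=\min\{\gamma_i\mid c_i\neq0\},
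\]
for some \emph{adapted basis} $(e_i)$ with \emph{weights} $\gamma_i\in\Gamma$. The subspaces $\{\ord\geq\gamma\}$ form a decreasing filtration, with associated graded space $\gr E$. A tensor product is filtered by giving $e_i\ten e_j'$ the weight $\gamma_i+\gamma'_j$.

\begin{defn}
A \emph{filtration} $F$ of a tensor functor $\omega$, with values in $\Gamma$, is a $\Gamma$-filtration of each $\omega(V)$ such that
\begin{enumerate}
\item $\ord(\omega(\phi)v)\geq\ord(v)$ for every $H$-linear map $\phi:V\to V'$ and every $v\in\omega(V)$; and
\item the isomorphisms $\omega(V)\ten\omega(V')\cong\omega(V\ten V')$ preserve $\ord$.
\end{enumerate}
It is \emph{trivial} if all its weights are zero, \emph{real} if $\Gamma=\RR$ and \emph{rational} if $\Gamma=\QQ$. When no functor is mentioned, the forgetful functor is meant.
\end{defn}

It follows from the axioms that $1\in\omega(\kk)$ has order $0$, that the order on a direct sum of modules is the minimum of the orders of the components, and that $\gr_F\omega$ is again a tensor functor.

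\begin{defn}
Let $y$ be a generalised point and $F$ a filtration of its functor $\omega$. We say that $\Lim_Fy$ \emph{exists} if $\ord s(y)\geq0$ for every covariant $s$. The limit is then the generalised point with functor $\gr_F\omega$ at which the value of $s$ is the class of $s(y)$ in degree $0$. We say that $F$ \emph{contracts} $y$ if, in addition, $\ord s(y)>0$ for all $s$ of positive degree.

Semistable generalised points $y$ and $y'$ are \emph{S-equivalent} if $\Lim_Fy\cong\Lim_{F'}(ty')$ for some filtrations $F,F'$ and some $t\in\kk^\times$.
\end{defn}

Invariants take the same values at $y$ and at $\Lim_Fy$. For a point $x\in X$, neither the existence of a limit nor contraction depends on the choice of lift. For linear actions both conditions concern the order of a single vector.

\begin{eg}\label{ex:linear}
Let $X=\PP(V)$ and $L^*=\OO(-m)\ten\kk_\chi$ with $m>0$, and let $x=[v]$. A covariant of degree $n$ is an $H$-linear map out of the direct summand $\sym^{mn}V\ten\kk_{\chi^n}$ of $(V^{\ten m}\ten\kk_\chi)^{\ten n}$. Its value at $\hat x=v^{\ten m}\ten1$ is the image of $\hat x^{\ten n}$. So $\Lim_F\hat x$ exists if and only if $\ord(\hat x)\geq0$, and $F$ contracts $\hat x$ if and only if $\ord(\hat x)>0$. If $F$ is the weight filtration of a one-parameter subgroup of $H$, then $-\ord(\hat x)$ is Mumford's numerical function $\mu$.
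\end{eg}

\subsection{The Universal Envelope}

Let $(V_i)_{i\in I}$ represent the isomorphism classes of non-zero objects of $\Rep(H)$. The actions of $H$ define a homomorphism $H\to\cK=\prod_{i\in I}\GL(V_i)$. Let $\OO(\cK)$ be the union of the coordinate rings of the finite subproducts, and put
\[
\cR:=(\OO(\cK)\ten S)^H,
\]
where $H$ acts on $\OO(\cK)$ by right translation. Left translation makes $\cR$ a graded $\cK$-algebra with $\cR^{\cK}=S^H$. It plays the part of the section ring of $\cK\times^HX$.

Consider the category whose objects are the finite-dimensional $\cK$-modules and whose morphisms are the $H$-linear maps. Every $H$-module is isomorphic to the restriction of a $\cK$-module, so this tensor category is equivalent to $\Rep(H)$. We may therefore use it to specify tensor functors and filtrations. For each of its objects $E$, Frobenius reciprocity gives an isomorphism
\[
\Cov(E)\cong(E\ten\cR)^{\cK},\qquad s\mapsto\tilde s,\qquad\tilde s(g)=(g\ten1)s.
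\]
In particular an $H$-linear map $\phi:E\to E'$ is a covariant with values in $\Hom(E,E')$, and $\tilde\phi(g)=g\phi g^{-1}$. These formulae respect tensor products, composition of maps and application of a map to a covariant, and $\tilde\phi=\phi$ if $\phi$ is $\cK$-linear. Hence each point $z$ of $\cR$ defines a generalised point $y_z$ by
\[
\omega_z(E)=E,\qquad\omega_z(\phi)=\tilde\phi(z),\qquad s(y_z)=\tilde s(z).
\]
For a lift $\hat x$, let $z_{\hat x}$ be evaluation at the identity of $\cK$ and at $\hat x$. Then $y_{z_{\hat x}}=\hat x$.

\begin{lem}\label{lem:dictionary}
Let $z$ denote a point of $\cR$.
\begin{enumerate}
\item We have $y_{gz}\cong y_z$ for all $g\in\cK$.
\item If $\lambda$ is a cocharacter and $z'=\Lim_\lambda z$ exists, then the gradings given by $\lambda$ define a filtration $F_\lambda$ of $\omega_z$, and $\Lim_{F_\lambda}y_z\cong y_{z'}$.
\item Every generalised point is isomorphic to some $y_z$.
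\end{enumerate}
\end{lem}

\begin{proof}
(Proof of 1.) Since $\tilde s(gz)=g\tilde s(z)$, the action of $g$ on the modules $E$ is such an isomorphism.

(Proof of 2.) The invariant $\tilde s$ lies in $\bigoplus_\gamma E_\gamma\ten\cR_{-\gamma}$. So $\tilde s(z)\in\bigoplus_{\gamma\geq0}E_\gamma$, and its component of degree zero is $\tilde s(z')$. Applied to an $H$-linear map $\phi$, this says that $\omega_z(\phi)$ does not decrease orders and has associated graded map $\omega_{z'}(\phi)$. Applied to arbitrary covariants, it says that the limit exists and is $y_{z'}$.

(Proof of 3.) Let $y$ be a generalised point with functor $\omega$, and restrict $\omega$ to $\cK$-linear maps. The restriction is exact, because $\Rep(\cK)$ is semisimple. It is faithful, because $\kk$ is a summand of $E\ten E^*$ for $E\neq0$. By \cite[Theorem 3.2]{DM}, its tensor isomorphisms with the forgetful functor form a $\cK$-torsor. The coordinate ring of this torsor is a $\cK$-algebra with invariants $\kk$, so it has a point by Proposition \ref{prop:closed}. We may thus assume that $\omega$ restricts to the forgetful tensor functor on $\Rep(\cK)$.

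The maps $\Hom_{\cK}(E^*,\cR)=\Cov(E)\to E$ given by $y$ are natural for $\cK$-linear maps. Applied to the inclusion of a finite-dimensional submodule $M\subseteq\cR$, they give a linear form on $M$. By naturality these forms glue to a linear form $z$ on $\cR$ such that $s(y)=\tilde s(z)$ for all $s$. Since $y$ respects products and the unit, $z$ is a point of $\cR$.

Finally, an $H$-linear map $\phi:E\to E'$ corresponds to an $H$-linear map $\psi:\kk\to\Hom(E,E')$. Naturality shows that $\omega(\psi)(1)$ is the value at $y$ of the covariant $\phi$, which is $\tilde\phi(z)$. Now $\phi$ is the composite of $\psi\ten1_E$ with the $\cK$-linear evaluation map. Hence $\omega(\phi)=\tilde\phi(z)$, and $y=y_z$.
\end{proof}

\subsection{Stability}

In this subsection all filtrations are filtrations of the forgetful functor. For such an $F$, let $\tau_F(\chi)$ be the weight of $\kk_\chi$. Then $\tau_F$ is a homomorphism from the character group of $H$ to $\Gamma$. Moreover
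\begin{equation}\label{eq:det}
\text{the sum of the weights of $V$ is }\tau_F(\det V).
\end{equation}
Indeed, $\det V$ is the direct summand of $V^{\ten\dim V}$ spanned by the antisymmetrised product of an adapted basis.

Although $F$ is not exact, its size is controlled by a single module. This is what allows us to pass to real filtrations.

\begin{lem}\label{lem:bounded}
Let $V$ be a faithful $H$-module which has $\kk_\chi$ as a direct summand for each $\chi$ in a generating set of the character group. Let $\delta$ be the largest absolute value of a weight of $F$ on $V$. Then all weights of $F$ lie in the subgroup
\[
\Gamma_\delta=\{\gamma\in\Gamma\mid|\gamma|\leq m\delta\text{ for some integer }m\geq1\}.
\]
In particular, $F$ is trivial if $\delta=0$.
\end{lem}

\begin{proof}
Call a module \emph{bounded} if its weights lie in $\Gamma_\delta$. All one-dimensional modules are bounded, and hence so are all direct sums of modules $V^{\ten n}\ten\kk_\chi$. Since $V$ is faithful, every $H$-module is a subquotient of such a sum.

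Let $E$ be bounded. The inclusion of a submodule $M\subseteq E$ does not decrease orders, so every weight of $M$ is at most the largest weight of $E$. The sum of the weights of $M$ lies in $\Gamma_\delta$ by \eqref{eq:det}, so $M$ is bounded. Similarly every weight of a quotient of $E$ is at least the smallest weight of $E$, and \eqref{eq:det} shows that the quotient is bounded.
\end{proof}

\begin{lem}\label{lem:values}
If $x\in X^{\rms}$ and $V\in\Rep(H)$, then every vector in $V^{H_x}$ is the value at $\hat x$ of a covariant.
\end{lem}

\begin{proof}
Choose $f\in I^{\rms}$ with $f(x)\neq0$. Taking $H_u$-invariants is exact on equivariant $\OO(X_f)$-modules, because $X_f$ is a principal $H_u$-bundle over an affine base. As $H_r$ is reductive, taking $H$-invariants is exact as well. The orbit $Hx$ is closed in $X_f$, so the map
\[
(V\ten\OO(X_f))^H\to(V\ten\OO(Hx))^H=V^{H_x}
\]
is surjective. Since $S$ is a domain, every element of its source has the form $s/f^m$ with $s$ a covariant.
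\end{proof}

\begin{propn}\label{prop:stable}
For $x\in X$ the following are equivalent:
\begin{enumerate}
\item $x\in X^{\rms}$;
\item $\hat x$ has no limit along a non-trivial filtration with values in any $\Gamma$;
\item $\hat x$ has no limit along a non-trivial real filtration.
\end{enumerate}
\end{propn}

\begin{proof}
(Proof of $1\Rightarrow2$.) Suppose that $\Lim_F\hat x$ exists. By Lemma \ref{lem:values}, every $H_x$-fixed vector in every module has non-negative order. Let $v$ be a member of an adapted basis of a module $V$, with weight $\gamma$ and dual coordinate $v^*$. The group $H_x$ is finite, and the numbers $v^*(hv)$ for $h\in H_x$ are not all zero. So some power sum $\sum_hv^*(hv)^m$ with $m\geq1$ is non-zero. This is the coefficient of $v^{\ten m}$ in the $H_x$-fixed tensor $\sum_h(hv)^{\ten m}$, whose order is therefore at most $m\gamma$. Hence $\gamma\geq0$. Thus all weights of $F$ are non-negative. It follows that $\tau_F=0$, and then $F$ is trivial by \eqref{eq:det}.

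(Proof of $2\Rightarrow1$.) Take a group $K=G\times H_r$ as in Section \ref{sec:background} and a faithful $K$-module. As an $H$-module it may be identified with one of the $V_i$; put $K_0=\GL(V_i)$. The morphism $K_0/H\to K_0/K$ is quasi-affine with affine target, so $K_0/H$ is quasi-affine. Thus $L$ is ample on $Y_0=K_0\times^HX$. Its section ring $R_0$ is the algebra of invariants in $\cR$ of the other factors of $\cK$. We claim that
\begin{itemize}
\item[$(*)$] if $\mf b\subseteq R_0$ is a $K_0$-stable ideal generated by homogeneous elements of positive degree, not all vanishing at $x$, then $\mf b$ contains a homogeneous invariant that does not vanish at $x$.
\end{itemize}
If not, then by \eqref{eq:reynolds} Proposition \ref{prop:HM} applies to $z=z_{\hat x}$ and $\mf a=\mf b\cR$. It gives $\lambda$ such that $\Lim_\lambda z$ vanishes on $\mf b$. By Lemma \ref{lem:dictionary} and our hypothesis $F_\lambda$ is trivial, so $\Lim_\lambda z=z$. This is a contradiction, and $(*)$ follows.

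Apply $(*)$ first to the span of the homogeneous $r\in R_0$ of positive degree for which $(Y_0)_r$ is affine. This is a stable ideal, and it does not vanish at $x$ because $L$ is ample. We obtain a homogeneous invariant $f=\sum r_j$ with $f(x)\neq0$, where the $r_j$ have the same degree as $f$ and each $(Y_0)_{r_j}$ is affine. The functions $r_j/f$ on $(Y_0)_f$ sum to $1$ and have affine non-vanishing loci. Hence $(Y_0)_f$ is affine.

By ampleness, $(*)$ also applies to the sections of positive degree vanishing on any closed $K_0$-stable subset that does not contain $x$. Use this for the boundary of the orbit $K_0x$, and multiply $f$ by the resulting invariant. Then $K_0x\cong K_0/H_x$ is closed in the affine variety $(Y_0)_f$, so $H_x$ is reductive by Matsushima's criterion. If $H_x$ were infinite it would have a non-trivial one-parameter subgroup. This would fix $\hat x$, since $f(\hat x)\neq0$, so $\hat x$ would have a limit along its weight filtration. Hence $H_x$ is finite.

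Use $(*)$ once more for the closed set of points with infinite stabiliser. After multiplying $f$ by the resulting invariant, $(Y_0)_f$ is affine and has finite stabilisers. The variety $K_0\times^{H_u}X_f$ is a principal $H_r$-bundle over $(Y_0)_f$, so it too is affine. Lemma \ref{lem:Is}, with $G=K_0$, gives $f\in I^{\rms}$.

(Proof of $2\Leftrightarrow3$.) Clearly 2 implies 3. Conversely, let $F$ be a non-trivial filtration along which $\hat x$ has a limit. By Lemma \ref{lem:bounded} its weights lie in $\Gamma_\delta$, where $\delta>0$ and one of $\pm\delta$ is a weight. The formula
\[
\sigma(\gamma)=\sup\{a/b\mid a,b\in\ZZ,\ b>0,\ a\delta\leq b\gamma\}
\]
defines a non-decreasing homomorphism $\sigma:\Gamma_\delta\to\RR$ with $\sigma(\delta)=1$. Then $\sigma\circ\ord$ is a non-trivial real filtration, with the same adapted bases as $F$, and $\hat x$ has a limit along it.
\end{proof}

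\subsection{The Main Theorem}

\begin{thm}\label{thm:main}
Let $H$ be any linear algebraic group acting on an irreducible quasi-projective variety $X$, and let $L\to X$ be an ample linearisation with section ring $S$. Let $\hat x$ be a lift of $x\in X$.
\begin{enumerate}
\item We have $x\in X^{\rms}$ if and only if $\hat x$ has no limit along a non-trivial real filtration.
\item We have $x\in X^{\nss}$ if and only if no filtration, with values in any totally ordered abelian group, contracts $\hat x$.
\item Every $\kk$-point of $\proj(S^H)$ is the image under $q$ of a semistable generalised point. Two semistable generalised points have the same image if and only if they are S-equivalent. In particular, two points of $X^{\nss}$ have the same image under $q$ if and only if suitable lifts of them have isomorphic limits.
\end{enumerate}
\end{thm}

\begin{proof}
Statement 1 is contained in Proposition \ref{prop:stable}.

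(Proof of 2.) Suppose that $F$ contracts $\hat x$ and that $f$ is an invariant of positive degree. Then $f(\hat x)\in\kk$ has positive order, so it is zero. Conversely, if $x\notin X^{\nss}$ then Proposition \ref{prop:HM} applies to $z_{\hat x}$ and the ideal $\bigoplus_{n>0}\cR_n$. By Lemma \ref{lem:dictionary}, the resulting filtration $F_\lambda$ contracts $\hat x$.

(Proof of 3.) By Proposition \ref{prop:closed}, every point $p$ of $S^H=\cR^{\cK}$ extends to a point $z$ of $\cR$, and then $y_z$ induces $p$. This gives surjectivity. Passing to a limit does not change the values of invariants, so S-equivalent points have the same image.

Conversely, suppose that $q(y_1)=q(y_2)$. After rescaling $y_2$, both induce the same point $p$ of $S^H$. By Lemma \ref{lem:dictionary} we may assume that $y_j=y_{z_j}$. Proposition \ref{prop:HM} gives cocharacters $\lambda_j$ such that $z_j'=\Lim_{\lambda_j}z_j$ vanishes on $\mf a_p$. By Proposition \ref{prop:closed}, the points $z_1'$ and $z_2'$ lie in the same orbit. Lemma \ref{lem:dictionary} now gives
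\[
\Lim_{F_{\lambda_1}}y_1\cong y_{z_1'}\cong y_{z_2'}\cong\Lim_{F_{\lambda_2}}y_2.\qedhere
\]
\end{proof}

For $X=\PP(V)$ and $L=\OO(1)$, Example \ref{ex:linear} turns this into a statement about a vector $v\in V\setminus\{0\}$. All homogeneous invariants of positive degree vanish at $v$ exactly when $\ord(v)>0$ for some filtration. The point $[v]$ is stable exactly when $\ord(v)<0$ for every non-trivial real filtration. As in Mumford's criterion, the test objects depend only on the group.

\section{Examples: Points on a Line and Nagata's Action}\label{sec:examples}

In this section we first determine all filtrations in a simple case, and recover from them the computation made with strong envelopes in \cite[\S5]{BDHK}. We then show that Theorem \ref{thm:main} fails if one restricts to rational filtrations, or to ordered groups of bounded rank.

\subsection{The Borel Subgroup of $\SL(2,\kk)$}

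Let $H$ be the upper triangular subgroup of $\SL(2,\kk)$. Let $P$ be the standard module, with basis $e_1,e_2$, and let $\chi$ be the character by which $H$ acts on $e_1$. By the graded Jordan normal form, every $H$-module is a direct sum of modules $\sym^nP\ten\kk_{\chi^r}$. So it extends to $\SL(2,\kk)\times\GG_m$, and a filtration is determined by its restrictions to $P$ and $\kk_\chi$. After conjugating by $H_u$ we may assume that $e_1,e_2$ is adapted. By \eqref{eq:det} its weights are $a,-a$ for some $a$. Put $b=\tau_F(\chi)$.

Conversely, a pair $(a,b)$ grades all modules for $\SL(2,\kk)\times\GG_m$. Considering modules of linear maps, we see that it defines a filtration exactly when all $H$-fixed vectors have non-negative order. The fixed vectors in the simple modules are the multiples of $e_1^n\in\sym^nP\ten\kk_{\chi^{-n}}$. So, up to conjugacy, the filtrations are given by the pairs with
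\[
a\geq b.
\]
The one-parameter subgroups of $H$ lie on the boundary $a=b$. The same argument for $H_u=\GG_a$ gives the single condition $a\geq0$. Thus the filtrations for $\GG_a$ are the non-negative multiples of the monodromy filtration of \cite[\S1.6]{Del}, indexed so as to be decreasing.

Now let $X=\PP(\sym^nP)$ and $L^*=\OO(-m)\ten\kk_{\chi^r}$ with $m>0$. For $x=[v]$ let $\mu_j$ be the multiplicity of $e_j$ as a factor of $v$. Then
\[
\ord(\hat x)=
\begin{cases}
m|a|(2\mu_1-n)+rb&\text{if }a\geq0,\\
m|a|(2\mu_2-n)+rb&\text{if }a\leq0.
\end{cases}
\]
The non-exact filtration $(a,b)=(0,-1)$ shows that $X^{\nss}=\emptyset$ if $r<0$, and that $X^{\rms}=\emptyset$ if $r=0$. For $r\geq0$ the order is largest when $b=a$. So $x\in X^{\nss}$ if and only if $e_1$ has multiplicity at most $(n-r/m)/2$ and every other linear factor has multiplicity at most $(n+r/m)/2$. For $r>0$, stability is given by the strict inequalities. This agrees with \cite[\S5.2]{BDHK}.

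\subsection{Irrational Weights and Ordered Groups of Large Rank}

For positive elements of $\Gamma$, write $\gamma\gg\gamma'$ if $\gamma>m\gamma'$ for all integers $m$.

\begin{thm}\label{thm:sharp}
Let $\kk=\CC$. In each of the following cases there are a connected solvable group $H$, an $H$-module $V$ and a point $x\in X=\PP(V)$ with the stated property, for $L=\OO(1)$.
\begin{enumerate}
\item The point $x$ is not stable, but $\hat x$ has no limit along a non-trivial rational filtration.
\item Given $r\geq2$: the point $x$ is not in $X^{\nss}$, but every filtration contracting $\hat x$ has weights $\gamma_1\gg\gamma_2\gg\dots\gg\gamma_r>0$. In particular, no real filtration contracts $\hat x$.
\end{enumerate}
\end{thm}

Both examples are built from Nagata's action. Choose very general vectors $p_1,\dots,p_{16}\in\CC^3$, and let $\Sigma$ be the blow-up of $\PP^2$ at the corresponding points. Write $\ell,E_1,\dots,E_{16}$ for the usual basis of $\Pic\Sigma$. The group $U=\{u\in\CC^{16}\mid\sum u_ip_i=0\}$ acts on $A=\CC^{32}$, with coordinates $x_i,y_i$, by $(x_i,y_i)\mapsto(x_i,y_i+u_ix_i)$. Grade $\OO(A)$ by $\Pic\Sigma$, with
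\[
\deg x_i=E_i,\qquad\deg y_i=\ell-\sum_{j\neq i}E_j.
\]
This refines the usual grading. We use three known facts.
\begin{itemize}
\item[(N1)] The part of $\OO(A)^U$ of degree $D$ is isomorphic to $H^0(\Sigma,D)$ \cite{Nag,Muk}.
\item[(N2)] The set of effective classes is preserved by the Weyl group, which is generated by the permutations of the $E_i$ and the reflection in $\ell-E_1-E_2-E_3$ \cite{Nag2,Muk}.
\item[(N3)] If $\nu=4\ell-\sum E_i$, then $D\cdot\nu>0$ for every non-zero effective class $D$ \cite{Nag}. (The general case follows from that of equal multiplicities by summing over permutations.)
\end{itemize}
Choose $v_0\in A$ with all coordinates non-zero such that, for each effective $D$, some invariant of degree $D$ does not vanish at $v_0$. This is possible because $\Pic\Sigma$ is countable.

Let $T$ be a torus with character group $\Lambda$, and let $\phi_1,\dots,\phi_k:\Pic\Sigma\to\Lambda$ be homomorphisms. Let $T$ act on the $j$-th summand of $A^{\oplus k}$ by multiplying each coordinate of degree $D$ by the character $\phi_j(D)$. Since $\deg y_i-\deg x_i$ is independent of $i$, this gives an action of a semidirect product $H=U^k\rtimes T$. We shall take
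\[
V=A^{\oplus k}\oplus\CC_\chi,\qquad\hat x=(v_0,\dots,v_0,1),
\]
for some $\chi\in\Lambda$. A $U$-invariant of degree $D$ on the $j$-th summand is a covariant with values in $\CC_{\phi_j(D)}$. Hence, whenever $\Lim_F\hat x$ exists,
\begin{equation}\label{eq:tau}
\tau_F(\phi_j(D))\geq0\quad\text{for all $j$ and all effective $D$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(Proof of 1.) The classes $\alpha=2\ell-E_1-\dots-E_6$ and $\beta=2\ell-E_7-\dots-E_{12}$ lie in the Weyl orbit of $\ell-E_1-E_2-E_3$. They satisfy $\alpha^2=\beta^2=-2$ and $\alpha\cdot\beta=4$. So $w=s_\beta s_\alpha$ lies in the Weyl group, where $s_\alpha(D)=D+(D\cdot\alpha)\alpha$. Put $\theta=2+\sqrt3$ and $\eta=\alpha+\theta\beta$, and let a bar denote Galois conjugation. Using $\theta^2=4\theta-1$ and $\bar\theta=\theta^{-1}$, we find
\[
w\eta=\theta^2\eta,\qquad w\bar\eta=\theta^{-2}\bar\eta,\qquad\eta^2=0,\qquad\eta\cdot\bar\eta=12,\qquad c:=\ell\cdot\eta=6+2\sqrt3.
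\]
Also $w$ fixes the orthogonal complement of $\alpha$ and $\beta$. So $\theta^{-2m}w^m\ell$ tends to $\bar c\,\eta/12$ as $m\to\infty$, and $\bar c>0$. If $D$ is effective then $D\cdot w^m\ell=(w^{-m}D)\cdot\ell\geq0$ by (N2). In the limit this gives $D\cdot\eta\geq0$.

Take $\Lambda=\ZZ[\sqrt3]\subseteq\RR$, $k=2$ and $\chi=0$, and put
\[
\phi_1(D)=D\cdot\eta,\qquad\phi_2(D)=\sqrt3\,(D\cdot\eta).
\]
By (N1) there is no non-zero covariant with values in $\CC_\psi$ when $\psi\in\Lambda$ is negative. If $x$ were stable then $H_x$ would be finite, so some negative $\psi$ would be trivial on $H_x$. This contradicts Lemma \ref{lem:values}, so $x$ is not stable.

Now let $F$ be a rational filtration such that $\Lim_F\hat x$ exists. Write $\tau_F(\psi)=a\psi+b\bar\psi$ with $a,b\in\RR$. For each $m\in\ZZ$ the class $w^{-m}\ell$ is effective, and $\phi_1(w^{-m}\ell)=\theta^{2m}c$. So \eqref{eq:tau} gives
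\[
a\theta^{2m}c\pm b\theta^{-2m}\bar c\geq0\quad\text{for both signs and all }m\in\ZZ.
\]
Letting $m\to-\infty$ shows that $b=0$. Since $\tau_F(1)=a$ and $\tau_F(\sqrt3)=a\sqrt3$ are both rational, $\tau_F=0$.

The module $A^{\oplus2}$ is a direct sum of $H$-stable planes with coordinates $(x_i,y_i)$. In each plane the line $x_i=0$ is a submodule, so its vectors have non-negative order, because $\tau_F=0$. The component of $\hat x$ also has non-negative order, and it does not lie on that line. Thus both weights of the plane are non-negative, and they vanish by \eqref{eq:det}. So $F$ is trivial on $V$ and on all characters. By Lemma \ref{lem:bounded} it is trivial.

(Proof of 2.) Take $\Lambda=\ZZ^r$ with basis $\epsilon_1,\dots,\epsilon_r$, take $k=r-1$ and $\chi=\epsilon_r$, and put
\[
\phi_j(D)=(D\cdot\nu)\epsilon_j-(D\cdot\ell)\epsilon_{j+1}.
\]
By (N3), $\phi_j(D)$ is lexicographically positive for each non-zero effective $D$, and so is $\chi$. Together with (N1) this shows that $\OO(V)^H=\CC$. Hence $x\notin X^{\nss}$.

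Suppose that $F$ contracts $\hat x$, and put $\gamma_j=\tau_F(\epsilon_j)$. The last coordinate of $\hat x$ shows that $\gamma_r>0$. For each $m\geq0$ the class $D=\ell+m\nu$ is effective, because
\[
\binom{4m+3}{2}-16\binom{m+1}{2}=2m+3>0.
\]
It has $D\cdot\nu=4$ and $D\cdot\ell=4m+1$. So \eqref{eq:tau} gives $4\gamma_j\geq(4m+1)\gamma_{j+1}$ for all $m\geq0$ and $j<r$, as required.
\end{proof}

\begin{rmk}
The remaining locus $X^{\ssfg}$ in \eqref{eq:chain} cannot be described by the orders of $\hat x$. Take $H=U$, $X=\PP(V\oplus\CC)$ and $x=[0:1]$. Then $\ord(\hat x)=0$ for every filtration, whatever the module $V$. The invariants $f$ for which $(\OO(V)^U)_f$ is finitely generated form an ideal \cite[Proposition 2.10]{DeK}, and this ideal is stable under scaling. So $x\in X^{\ssfg}$ if and only if $\OO(V)^U$ is finitely generated. This holds for the standard action of $U\cong\GG_a^{13}$ on $(\CC^2)^{13}$, and fails for $V=A$ \cite{Nag}. In the latter case there is no normal strong reductive envelope \cite[Remark 4.2.3]{BDHK}, but Theorems \ref{thm:envelope} and \ref{thm:main} apply.
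\end{rmk}

\begin{rmk}
Theorem \ref{thm:main} is a characterisation rather than an algorithm, and we do not classify the filtrations of a general group. The group in the second part of Theorem \ref{thm:sharp} depends on $r$. We do not know whether ordered groups of finite rank suffice for each fixed action.
\end{rmk}

\end{document}
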